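\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Gr\"obner complexity controls Graver complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemmecke and Nairn proved that the Gr\"obner complexity $u(A)$ and the Graver
complexity $g(A)$ of an integer matrix agree if the universal Gr\"obner basis of
$A$ equals its Graver basis. We remove this hypothesis and determine what
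replaces the equality. Every matrix with an $r$-dimensional kernel satisfies
$g(A)\le C_r\,u(A)^{r-1}$, and the exponent $r-1$ is optimal for every $r\ge2$.
There is also a bound independent of the size and the entries of $A$, namely
$g(A)\le 2^{O(u(A)\log u(A))}$, and $g(A)$ can be exponential in $u(A)$.
Equality already fails for $A=(1\ 1\ 3)$. For the generalized complexities
$u(A,B)$ and $g(A,B)$ with $A$ pointed, we prove the same polynomial bound and a
stability bound that contains the Hemmecke--Nairn theorem as a special case.
\end{abstract}

\section{Introduction}

Let $A$ be an integer matrix with $n$ columns, let $L=\ker_\Z A$, and let $r\ge1$
be the rank of $L$. Call $A$ \emph{pointed} if $L\cap\N^n=\{0\}$. We write
\[
\cC(A)\subseteq\cU(A)\subseteq\cG(A)
\]
for the set of circuits, the universal Gr\"obner basis (the union of all reduced
Gr\"obner bases of the toric ideal) and the Graver basis. We regard them as
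subsets of $L$ closed under negation.

For a second integer matrix $B$ with $n$ columns, the $N$-fold matrix
$[A,B]^{(N)}$ has integer kernel
\[
\{(x^1,\dots,x^N)\in L^N : Bx^1+\dots+Bx^N=0\}.
\]
The $x^i$ are the \emph{layers} of $x$, and the number of nonzero layers is its
\emph{type}. The \emph{Graver complexity} $g(A,B)$ is the largest type of an
element of $\cG([A,B]^{(N)})$, over all $N$. The \emph{Gr\"obner complexity}
$u(A,B)$ is defined in the same way from $\cU([A,B]^{(N)})$. Thus
$u(A,B)\le g(A,B)$. For $B=I$ we get the higher Lawrence liftings $A^{(N)}$ and
write $g(A)$ and $u(A)$.

\subsection*{Previous results}

Santos and Sturmfels \cite{SS} proved that $g(A)$ is finite and gave a formula
for it. Ho\c{s}ten and Sullivant \cite{HS} extended this to $g(A,B)$. The best
comparison of the two complexities known to me is the main theorem of Hemmecke
and Nairn \cite{HN}:
\begin{equation}\label{eq:HN}
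\cU(A)=\cG(A)\quad\Longrightarrow\quad u(A,B)=g(A,B).
\end{equation}
The arXiv version treats $B=I$ and the journal version treats all $B$. The proof
uses the description of $\cU(A)$ by edges of fibers, which presupposes that $A$
is pointed; see Remark~\ref{rem:pointed}. Bogart, Hemmecke and Petrovi\'c
\cite{BHP} classified the matrices with $\cU(A)=\cG(A)$ in two families, and
their results show that this hypothesis is restrictive.

The known general upper bounds for $g(A)$ depend on the size and the entries of
$A$ \cite{SS,OTV}. Sizes, degrees and norms of the various toric bases are
compared in \cite{TT,BKKPS}, but those results do not concern types. For types,
circuits give no control over the Graver basis: the circuits of $A^{(N)}$ have
type at most $r+1$, while $g(A)$ is unbounded already for $r=2$ \cite{SS}. I know
of no earlier upper bound for $g$ in terms of $u$ for general matrices, and of no
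earlier example with $u(A)\ne g(A)$.

\subsection*{New results}

For $z\in\cG(A)$ let $\ell(z)$ be the least number of elements of $\cU(A)$, with
repetition, whose sum is $z$. Define the \emph{defect} of $A$ by
\[
\delta=\tfrac12\sum_{z\in\cG(A)}(\ell(z)-1).
\]
This is a nonnegative integer, and $\delta=0$ exactly when $\cU(A)=\cG(A)$.

\begin{theorem}\label{thm:AB}
Let $A$ be pointed, let $B$ be arbitrary, and put $u=u(A,B)$. Then
\begin{itemize}
\item[(a)] $g(A,B)\le(2\delta u+1)^{\delta}\,u$;
\item[(b)] $g(A,B)\le(2r^2+1)^r\,u^{\,r-1}$.
\end{itemize}
\end{theorem}

The case $\delta=0$ of (a) is \eqref{eq:HN}. Part (b) needs no information about
$\cU(A)$ or $\cG(A)$. For Lawrence liftings we can also remove pointedness and
the dependence on $r$.

\begin{theorem}\label{thm:A}
Let $A$ be any integer matrix with $r\ge1$, and put $u=u(A)$. Then
\[
g(A)\le(2r^2+1)^r\,u^{\,r-1}\qquad\text{and}\qquad g(A)\le(2u^3)^{u-1}.
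\]
In particular, a class of integer matrices has bounded Graver complexity if and
only if it has bounded Gr\"obner complexity.
\end{theorem}

The following pointed matrices show how sharp these bounds are.

\begin{theorem}\label{thm:sharp}
Let $c\ge2$ be an integer.
\begin{itemize}
\item[(a)] For $r\ge2$, the $1\times(r+1)$ matrix $A=(1\ \cdots\ 1\ \ c)$
satisfies $u(A)\le2r^3c$ and $g(A)\ge2(c-1)^{r-1}$.
\item[(b)] For $m\ge1$ there is an $(m+1)\times(3m+1)$ matrix $H$ with entries in
$\{0,1,c\}$ such that $u(H)=m(c+1)+1$ and $g(H)>c^m$.
\item[(c)] For $A=(1\ 1\ c)$ we have $u(A)=c+2$ and $g(A)=2c$.
\end{itemize}
\end{theorem}

Letting $c\to\infty$ in (a) shows that \emph{the exponent $r-1$ in
Theorems~\ref{thm:AB} and~\ref{thm:A} is optimal for every $r\ge2$}. Taking $c=4$
in (b) gives
\[
4^{\lfloor(k-1)/5\rfloor}\ \le\ \max\{g(A):u(A)\le k\}\ \le\ (2k^3)^{k-1}
\qquad(k\ge2).
\]
So the dimension-free bound is optimal up to a factor $O(\log k)$ in the
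exponent. I do not know whether that factor can be removed, and I do not claim
that Theorem~\ref{thm:AB}(a) is optimal for $\delta>0$. By (c), the matrix
$(1\ 1\ 3)$ has $u=5$ and $g=6$, so the equality in \eqref{eq:HN} does not extend
to all matrices.

Hemmecke and Nairn also asked whether $\cU(A)=\cG(A)$ implies
$\cU(A^{(N)})=\cG(A^{(N)})$ for all $N$. The version for $[A,B]^{(N)}$ was refuted
in \cite{BHP}, using $A=(1\,1\,1\,1\,1\,1)$ and $B=(1\,2\,3\,4\,5\,6)$. We give a
counterexample to the original version, where $B=I$.

\begin{proposition}\label{prop:question}
There is a pointed totally unimodular matrix $A$, so that $\cU(A)=\cG(A)$, with
$\cU(A^{(N)})\ne\cG(A^{(N)})$ for every $N\ge3$.
\end{proposition}

For $N=2$ the two bases always agree \cite[Theorem 7.1]{St}.

\section{Preliminaries}

Write $y\sqsubseteq x$ if $y^+\le x^+$ and $y^-\le x^-$. A sum is
\emph{conformal} if there is no cancellation in any coordinate. The set $\cG(A)$
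consists of the $\sqsubseteq$-minimal nonzero elements of $L$. A nonzero vector
of a linear subspace is \emph{elementary} if its support is minimal. Circuits are
the primitive integer elementary vectors of $\ker A$. Thus the elements of $L$
supported in the support of a circuit $v$ are the integer multiples of $v$.

For an integer matrix $M$, the \emph{fiber} of a nonnegative integer vector $p$
is the set of nonnegative integer vectors $y$ with $My=Mp$. Call a nonzero
$x\in\ker_\Z M$ an \emph{edge vector} if some linear functional attains its
minimum on the fiber of $x^+$ exactly at the two points $x^+$ and $x^-$.

We use the following published facts.

\begin{itemize}
\item[(F1)] \cite[Chapter 4]{St} Every element of $L$ is a conformal sum of
elements of $\cG(A)$. Every vector of $\ker_\Q A$ is a conformal sum of at most
$r$ elementary vectors. Consequently every element of $\cG(A)$ is a combination
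of at most $r$ circuits with coefficients in $[0,1]$. For a column submatrix
$A_J$, the set $\cU(A_J)$ consists of the elements of $\cU(A)$ supported in $J$.

\item[(F2)] \cite{ST}, \cite[Theorem 7.8]{St} If $M$ is pointed, then $\cU(M)$ is
the set of edge vectors of $M$. In particular,
\begin{equation}\label{eq:mid}
\text{if }x\in\cU(M),\text{ no nonzero }y\in\ker_\Z M\text{ satisfies both }
x^++y\ge0\text{ and }x^+-y\ge0,
\end{equation}
and the same holds for $x^-$.

\item[(F3)] (Steinitz lemma \cite{GS}) In a $k$-dimensional normed space, vectors
of norm at most $R$ with sum zero can be ordered so that all partial sums have
norm at most $kR$.

\item[(F4)] (Tutte; see \cite[Theorem 4.3.1]{Ox}) If $e$ is an element of a
connected matroid, then its deletion or its contraction is connected. Here
\emph{connected} means that any two distinct elements lie in a common circuit.
\end{itemize}

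The matrix $[A,B]^{(N)}$ is pointed if $A$ is pointed or $B=I$, so (F2) applies
to it in both cases. If no proper nonempty subsequence in (F3) has sum zero, then
the nonempty partial sums are distinct, so counting lattice points bounds the
length. This way of bounding Graver elements appears in \cite{EHK}.

Call a nonempty sequence $z_1,\dots,z_N$ in $L$ \emph{$B$-minimal} if
$\sum Bz_i=0$ and no proper nonempty subsequence has this property. For $B=I$ we
say \emph{minimal}. Part (a) of the next lemma is from \cite{SS,HS}, and part (b)
is the main lemma of \cite{HN}.

\begin{lemma}\label{lem:known}
(a) Let $x\in\cG([A,B]^{(N)})$ and write each layer as a conformal sum of nonzero
elements of $L$. Then all the summands together form a $B$-minimal sequence.
Moreover, $g(A,B)$ is the largest length of a $B$-minimal sequence in $\cG(A)$.

(b) If $A$ is pointed, every $B$-minimal sequence in $\cU(A)$ has length at most
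$u(A,B)$.
\end{lemma}

\begin{proof}
(a) A proper nonempty subsequence with $B$-sum zero, added up layer by layer,
would give a kernel vector $y\sqsubseteq x$ with $y\ne0,x$. Conversely, let
$x=(z_1,\dots,z_N)$ be a $B$-minimal sequence in $\cG(A)$. A kernel vector
$y\sqsubseteq x$ has $i$-th layer $0$ or $z_i$, so $y\in\{0,x\}$.

(b) Let $x=(z_1,\dots,z_N)$ be such a sequence. On layer $i$ use a functional
exhibiting $z_i$ as an edge vector. The minimizers of their sum on the fiber of
$x^+$ are the points $x^-+(\varepsilon_1z_1,\dots,\varepsilon_Nz_N)$ with
$\varepsilon_i\in\{0,1\}$ and $\sum\varepsilon_iBz_i=0$. These are just $x^-$ and
$x^+$.
\end{proof}

\section{Two lemmas on universal Gr\"obner bases}

The first lemma shows that $u(A,B)$ bounds the orders of certain elements of a
finite abelian group. The second supplies enough such elements.

\begin{lemma}\label{lem:order}
Suppose that $A$ is pointed or $B=I$. Let $w$ be an edge vector of $A$, and let
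$v_1,\dots,v_k$ be circuits such that $Bv_1,\dots,Bv_k$ is a basis of the rational
span of $B(L)$. Let $t$ be the least positive integer with
$tBw\in\sum_i\Z Bv_i$. Then $t\le u(A,B)$.
\end{lemma}

\begin{proof}
Write $tBw=\sum\lambda_iBv_i$ with $\lambda_i\in\Z$, and put
\[
x=(\underbrace{w,\dots,w}_{t},-\lambda_1v_1,\dots,-\lambda_kv_k)
\in\ker_\Z[A,B]^{(t+k)}.
\]
On each of the first $t$ layers use a functional exhibiting $w$ as an edge vector.
On layer $t+i$ use the sum of the coordinates outside $\supp v_i$. Let $\psi$ be
the sum of these functionals.

Both $x^+$ and $x^-$ minimize every summand of $\psi$ on the fiber of $x^+$.
Hence so does any minimizer $y$ of $\psi$. This means that
\[
y-x^-=(\varepsilon_1w,\dots,\varepsilon_tw,-\mu_1v_1,\dots,-\mu_kv_k),
\qquad\varepsilon_l\in\{0,1\},\quad\mu_i\in\Z.
\]
With $s=\sum\varepsilon_l$ we have $sBw=\sum\mu_iBv_i$, so $s\in\{0,t\}$. Since the
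$Bv_i$ are independent, $y=x^-$ or $y=x^+$. By (F2), $x$ lies in
$\cU([A,B]^{(t+k)})$, and its type is at least $t$.
\end{proof}

Suppose that coordinate $j$ does not vanish identically on $L$. Its values on $L$
form a group $\gamma_j\Z$ with $\gamma_j>0$. Let $h_j\colon L\to\Z$ be the $j$-th
coordinate divided by $\gamma_j$. This map is surjective.

\begin{lemma}\label{lem:height}
Let $A$ be any integer matrix and let $j$ be as above.
\begin{itemize}
\item[(a)] There is $w\in\cU(A)$ with $h_j(w)=1$.
\item[(b)] If some circuit $v$ has $h_j(v)\ge2$, then there is an edge vector $w$
with $h_j(w)=1$.
\end{itemize}
\end{lemma}

For pointed $A$, (b) follows from (a) and (F2). We need (b) for the other
matrices.

\begin{proof}
(a) Let $\prec$ be any term order that first compares $j$-th exponents. Call an
exponent vector \emph{standard} if it is the $\prec$-least element of its fiber.
Among the $w\in L$ with $h_j(w)=1$, choose one with $w^+$ least and, subject to
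that, with $w^-$ least. Then $w^+\succ w^-$.

The vector $w^-$ is standard. Indeed, suppose $y\prec w^-$ lies in the same fiber.
Then $y_j=0$, so $h_j(w^+-y)=1$. But $(w^+-y)^+\le w^+$ and
$(w^+-y)^-\le y\prec w^-$, contrary to the choice of $w$.

For $i\in\supp w^+$, the vector $p=w^+-e_i$ is also standard. Suppose $q\prec p$
lies in its fiber. Then $0\le q_j\le p_j\le\gamma_j$, so $h_j(p-q)\in\{0,1\}$. If
$h_j(p-q)=1$, then $(p-q)^+\le p\prec w^+$ contradicts the choice of $w$. If
$h_j(p-q)=0$, then $w'=q+e_i-w^-$ has $h_j(w')=1$ and
$(w')^+\le q+e_i\prec w^+$, again a contradiction.

So $w^+$ is the exponent of a minimal generator of the initial ideal, and $w^-$ is
its normal form. Hence $w$ is in the reduced Gr\"obner basis for $\prec$.

(b) Put $m=h_j(v)\ge2$. In (a), use a term order that compares first the $j$-th
exponent, then the total degree outside $\supp v$, and then breaks ties
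lexicographically.

We claim that $w^-\ne0$. Since $w\notin\Z v$, it has a nonzero coordinate outside
$\supp v$. Suppose $w\ge0$. Then $w'=v-(m-1)w$ has $h_j(w')=1$ and no positive
coordinate outside $\supp v$. So $(w')^+\prec w^+$, a contradiction.

The rest is the usual proof of one direction of (F2), which needs only
$w^-\neq0$. Choose a strictly positive weight $\omega$ that strictly selects the
leading term of each element of the reduced Gr\"obner basis. (Take the nonnegative
weight from the proof of \cite[Proposition 1.11]{St} and perturb it.) Reduction
steps decrease $\omega$, so each standard vector is the unique minimizer of
$\omega$ on its fiber. Obtain $\omega'$ from $\omega$ by setting the coordinates
in $\supp w^+$ to zero, and put
\[
\theta=\frac{\omega\cdot w}{\omega\cdot w^-}>0,\qquad\psi=\omega+\theta\omega'.
\]
Then $\psi\cdot w^+=\omega\cdot w^+=(1+\theta)\,\omega\cdot w^-=\psi\cdot w^-$.

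Let $y\ne w^+,w^-$ lie in the fiber of $w^+$. If $y_i>0$ for some
$i\in\supp w^+$, then $\psi\cdot y\ge\omega\cdot y>\omega\cdot w^+$, because
$w^+-e_i$ is standard. Otherwise
$\psi\cdot y=(1+\theta)\,\omega\cdot y>(1+\theta)\,\omega\cdot w^-$, because $w^-$
is standard. So $w$ is an edge vector.
\end{proof}

\begin{corollary}\label{cor:basis}
Every circuit $v$ extends to a $\Z$-basis $v,w_2,\dots,w_r$ of $L$ contained in
$\cU(A)$.
\end{corollary}

\begin{proof}
This is clear for $r=1$. If $r>1$, some coordinate $j\notin\supp v$ does not
vanish on $L$. Lemma~\ref{lem:height}(a) gives $w_r\in\cU(A)$ with
$L=\Z w_r\oplus\ker h_j$. The lattice $\ker h_j$ contains $v$ and is the integer
kernel of $A$ with column $j$ deleted. Use induction and (F1).
\end{proof}

\section{Proof of Theorem \ref{thm:AB}}

\emph{Part (a).} Let $S$ be a $B$-minimal sequence in $\cG(A)$. By
Lemma~\ref{lem:known}(a) it suffices to bound its length. If $S$ contains both $z$
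and $-z$ for some $z\notin\cU(A)$, then it has length $2$ and $\delta\ge1$, so the
bound holds. We may therefore assume that the sum $\delta'$ of $\ell(z)-1$, over
the distinct terms $z$ of $S$, is at most $\delta$.

For each such $z$ fix an expression $z=w_{z,1}+\dots+w_{z,\ell(z)}$ with summands
in $\cU(A)$. Replace every occurrence of $z$ by these summands, giving $w_{z,i}$
the label $(z,i)$. Partition the expanded sequence into $B$-minimal sequences
$T_1,\dots,T_M$. Each has length at most $u$ by Lemma~\ref{lem:known}(b).

Let $n_{z,i}(T)$ be the number of terms of $T$ with label $(z,i)$, and put
\[
\varphi(T)=\bigl(n_{z,i}(T)-n_{z,1}(T)\bigr)_{z,\ 2\le i\le\ell(z)}\in\Z^{\delta'}.
\]
Then $\|\varphi(T_l)\|_\infty\le u$ and $\sum_l\varphi(T_l)=0$.

Suppose a proper nonempty subfamily of the $T_l$ had $\varphi$-sum zero. For each
$z$, its union would contain all the labels $(z,i)$ equally often. It would thus
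be the expansion of a proper nonempty subsequence of $S$ with $B$-sum zero, which
is impossible. By (F3), $M\le(2\delta'u+1)^{\delta'}$. (For $\delta'=0$ this says
$M=1$.) The length of $S$ is at most $Mu$, which proves (a).

\medskip\noindent
\emph{Part (b).} Let $\Lambda=B(L)$ have rank $k\le r$. If $k=0$, then
$g(A,B)=u=1$. Otherwise choose circuits $v_1,\dots,v_k$ for which
$\Lambda_0=\sum\Z Bv_i$ has the largest possible finite index $\Delta$ in
$\Lambda$.

Use $Bv_1,\dots,Bv_k$ as a coordinate basis. By Cramer's rule and the maximality
of $\Delta$, the image of every circuit has all coordinates in $[-1,1]$. By (F1),
the image of every element of $\cG(A)$ has all coordinates in $[-r,r]$. By (F3), a
$B$-minimal sequence in $\cG(A)$ can be ordered so that the partial sums of its
images are distinct points of $\Lambda$ in the box $[-kr,kr]^k$. Each coset of
$\Lambda_0$ has at most $(2kr+1)^k$ points in this box. Hence
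\[
g(A,B)\le(2r^2+1)^r\,\Delta.
\]

Extend $v_1$ to a basis $v_1,w_2,\dots,w_r$ of $L$ as in
Corollary~\ref{cor:basis}. Since $Bv_1\in\Lambda_0$, the abelian group
$\Lambda/\Lambda_0$ is generated by the $r-1$ classes of $Bw_2,\dots,Bw_r$. Each
has order at most $u$, by (F2) and Lemma~\ref{lem:order}. Therefore
$\Delta\le u^{r-1}$. \qed

\begin{remark}\label{rem:pointed}
For general $B$, pointedness cannot be dropped from \eqref{eq:HN} or from
Theorem~\ref{thm:AB}. Take $A=(0\ 0)$ and $B=(1\ c)$. Then
$\cU(A)=\cG(A)=\{\pm e_1,\pm e_2\}$ and $g(A,B)\ge c+1$. But $[A,B]^{(N)}$ has the
same kernel as $(1\ c\ 1\ c\ \cdots)$. By \eqref{eq:mid}, neither $x^+$ nor $x^-$
can involve two equal columns when $x$ is in its universal Gr\"obner basis. So
$u(A,B)\le4$.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}

\subsection*{The first bound}

We first show that
\begin{equation}\label{eq:entries}
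|h_j(v)|\le u\quad\text{for every circuit $v$ and every $j$ for which $h_j$ is
defined.}
\end{equation}
We may assume that $h_j(v)\ge2$. By Lemma~\ref{lem:height}(b) there is an edge
vector $w$ with $h_j(w)=1$. Choose circuits $v_2,\dots,v_r$ spanning $\ker h_j$
over $\Q$. Lemma~\ref{lem:order} with $B=I$ gives an integer relation
$tw=\lambda_1v+\lambda_2v_2+\dots+\lambda_rv_r$ with $1\le t\le u$. Applying $h_j$
gives $t=\lambda_1h_j(v)$, which proves \eqref{eq:entries}.

Give $\ker_\R A$ the norm with unit ball $\conv\cC(A)$. By (F1), elements of
$\cG(A)$ have norm at most $r$. By (F3) and Lemma~\ref{lem:known}(a),
\[
g(A)\le|Y|,\qquad\text{where }Y=\{y\in L:\|y\|\le r^2\}.
\]
Let $v$ be a vertex of the unit ball. It is a circuit of norm $1$. The coordinates
outside $\supp v$ cut out the line $\R v$ in $\ker_\R A$, so some set $J$ of $r-1$
of them already does. None of these $r-1$ coordinates vanishes on $L$.

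By \eqref{eq:entries}, the map $(h_j)_{j\in J}$ takes at most $(2r^2u+1)^{r-1}$
values on $Y$. Two points of $Y$ with the same value differ by $\mu v$, where
$\mu\in\Z$ and $|\mu|\le2r^2$. So each value is taken at most $2r^2+1$ times, and
\[
g(A)\le(2r^2+1)(2r^2u+1)^{r-1}\le(2r^2+1)^r\,u^{r-1}.
\]

\subsection*{Removing the dimension}

The matroid of a subspace $V\subseteq\Q^n$ has as circuits the supports of the
elementary vectors of $V$. For $V=\ker_\Q A$ it is the column matroid of $A$.

\begin{lemma}\label{lem:frame}
If $V$ has dimension $r\ge1$ and its matroid is connected, then there are $r+1$
elementary vectors that span $V$ and have sum zero.
\end{lemma}

\begin{proof}
We use induction on $n$. If $r=1$, take $v$ and $-v$ for a nonzero $v\in V$. Let
$r\ge2$ and fix a coordinate $e$. By connectivity, $e$ is neither a loop nor a
coloop.

Suppose first that the contraction of $e$ is connected. Forgetting coordinate $e$
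is injective on $V$, and the matroid of the image is this contraction. By
injectivity, elementary vectors of the image lift to elementary vectors of $V$. So
the claim follows by induction.

Otherwise the deletion of $e$ is connected, by (F4). By induction there are
elementary vectors $v_1,\dots,v_r$ with sum zero that span the hyperplane
$\{y\in V:y_e=0\}$. It suffices to write $v=v_1$ as a sum of two elementary
vectors with nonzero $e$-th coordinate, and to replace $v_1$ by these two.

Let $C=\supp v$, and let $\pi$ be the projection that forgets the coordinates in
$C$. Its kernel on $V$ is $\Q v$. By connectivity there is an elementary vector
$z\in V$ whose support contains $e$ and meets $C$. By (F1) there is an elementary
vector $p$ of $\pi(V)$ with $e\in\supp p\subseteq\supp\pi(z)$. Choose $w\in V$ with
$\pi(w)=p$. The vectors of $V$ supported in $C\cup\supp p$ form the plane
$P=\Q v+\Q w$.

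For $i\in C$ let $t_i$ be the number for which $w+t_iv$ vanishes in coordinate
$i$. This vector spans the line $\{y\in P:y_i=0\}$, so it is elementary. Its
$e$-th coordinate is $p_e\ne0$. If all the $t_i$ were equal, its support would be
$\supp p\subsetneq\supp z$, which is impossible. So $t_i\ne t_l$ for some
$i,l\in C$, and
\[
v=\frac{w+t_iv}{t_i-t_l}+\frac{w+t_lv}{t_l-t_i}.\qedhere
\]
\end{proof}

Suppose the column matroid of $A$ is connected, and take the vectors of
Lemma~\ref{lem:frame} as the layers of a vector $x$. Up to scaling, their only
linear relation is that they sum to zero. Hence $x$ is an elementary vector of
$\ker_\Q A^{(r+1)}$, and a multiple of $x$ is a circuit of type $r+1$. Circuits lie
in the universal Gr\"obner basis, so $r\le u-1$. The first bound now gives
\[
g(A)\le(2u^2)^r\,u^{r-1}\le(2u^3)^{u-1}.
\]

In general, $L$ is the direct sum of the integer kernels of the column submatrices
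$A_J$, where $J$ runs over the connected components of the matroid. Every element
of $\cG(A)$ is supported in one component, and hence so is every minimal sequence
in $\cG(A)$. Thus $g(A)=g(A_J)$ for some component $J$. Also $u(A_J)\le u(A)$ by
(F1), since $A_J^{(N)}$ is a column submatrix of $A^{(N)}$ up to zero rows. The
second bound follows from the connected case. \qed

\section{Proof of Theorem \ref{thm:sharp}}

Call a vector $a\in\N^s$ with coordinate sum $c$ \emph{pure} if $a=ce_i$ for some
$i$, and \emph{mixed} otherwise. Graver elements of the liftings below can use
many mixed vectors. Condition \eqref{eq:mid} permits only a few in an element of
the universal Gr\"obner basis.

\begin{lemma}\label{lem:cut}
Let $z\in\Z^s$ be nonzero with coordinate sum $ck$, where $k\in\N$. Then $z$ is a
conformal sum of vectors $e_j-e_i$ and of $k$ vectors in $\N^s$ with coordinate
sum $c$, of which at most $|\supp z^+|-1$ are mixed.
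\end{lemma}

\begin{proof}
Write $z^+$ as a list of unit vectors in increasing order of index. Cut the first
$ck$ entries into $k$ consecutive groups of size $c$. Pair the remaining entries
with the unit vectors making up $z^-$. A group is mixed only if the index changes
inside it, and the index changes $|\supp z^+|-1$ times in the whole list.
\end{proof}

\subsection*{Part (a)}

Let $A=(1\ \cdots\ 1\ \ c)$. Call the vectors $e_j-e_i$, with distinct
$i,j\le r$, \emph{light}. For $a\in\N^r$ with coordinate sum $c$, call $(a,-1)$ a
\emph{source} and $-(a,-1)$ a \emph{sink}. All of these lie in $\cG(A)$.

\medskip\noindent
\emph{Lower bound for $g$.} Consider the sources $(a_i,-1)$ given by
\[
a_0=ce_1,\qquad a_i=(c-1)e_i+e_{i+1}\quad(1\le i\le r-1),\qquad a_r=ce_r.
\]
Their linear relations $\lambda$ are the solutions of
\[
c\lambda_0+(c-1)\lambda_1=0,\qquad
\lambda_{i-1}+(c-1)\lambda_i=0\quad(2\le i\le r-1),\qquad
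\lambda_{r-1}+c\lambda_r=0.
\]
These form a line. The solution with $\lambda_r=1$ is integral, with
$|\lambda_0|=(c-1)^{r-1}$ and $|\lambda_i|=c(c-1)^{r-1-i}$ for $1\le i\le r-1$.
Taking $|\lambda_i|$ copies of $\operatorname{sign}(\lambda_i)(a_i,-1)$ for each
$i$ therefore gives a minimal sequence. Its length is at least $2(c-1)^{r-1}$, and
is exactly $2c$ when $r=2$.

\medskip\noindent
\emph{Upper bound for $u$.} Let $x\in\cU(A^{(N)})$. Form the bipartite graph that
joins layer $l$ to index $i\le r$ when $x^l_i>0$. This graph is a forest, since
putting $+1$ and $-1$ alternately along a cycle would give a vector $y$ violating
\eqref{eq:mid}. Hence the sum of $\deg(l)-1$, over the layers of positive degree,
is at most $r-1$. The same holds for the negative entries of $x$.

Apply Lemma~\ref{lem:cut} to the first $r$ coordinates of each nonzero layer, or
to their negatives if their sum is negative. By Lemma~\ref{lem:known}(a) we obtain
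a minimal sequence $S$ of light vectors, sources and sinks. It has at most $r-1$
mixed sources and at most $r-1$ mixed sinks, and its length is at least the type
of $x$. The last coordinate shows that $S$ has equally many sources and sinks, say
$k$ of each.

View a light term $e_j-e_i$ as an arc $i\to j$. If $k=0$, then $S$ is a simple
directed cycle and has length at most $r$. Let $k\ge1$. By minimality the arcs
form an acyclic multigraph. They carry a flow in which each source $(a,-1)$
supplies $a$ and each sink $-(b,-1)$ demands $b$. Decompose this flow into $kc$
paths, possibly of length zero, each joining one unit of a source to one unit of a
sink. Every arc is used once, and each path has at most $r-1$ arcs.

At most $2(r-1)c$ paths start or end at a mixed term. Suppose $c$ of the other
paths run from the same index $i$ to the same index $j$. Together with one source
$(ce_i,-1)$ and one sink $-(ce_j,-1)$ they have sum zero, so $k=1$ by minimality.
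If there are no such $c$ paths, then $kc\le2(r-1)c+r^2(c-1)$. In both cases
$k\le2r^2$. So the length of $S$ is at most
\[
2k+kc(r-1)\le kcr\le2r^3c.
\]

\subsection*{Part (b)}

Use coordinates $t_0$ and $p_i,q_i,t_i$ for $1\le i\le m$. Let $H$ be the
coefficient matrix of the equations
\[
p_i+q_i+ct_i=0\quad(1\le i\le m),\qquad t_0+t_1+\dots+t_m=0.
\]
It is pointed. Introduce $m(c+1)+1$ \emph{nodes}: block $0$ consists of the node
$(0,0)$, and block $i\ge1$ consists of the nodes $(i,a)$ with $0\le a\le c$. Put
\[
f(0,0)=-e_{t_0},\qquad f(i,a)=a\,e_{p_i}+(c-a)\,e_{q_i}-e_{t_i},\qquad
s_i=e_{p_i}-e_{q_i}.
\]
Then $s_i=f(i,a+1)-f(i,a)$ for $0\le a<c$. Call the vectors $\pm s_i$
\emph{steps}. For nodes $\alpha,\beta$ in different blocks, call
$f(\alpha)-f(\beta)$ the \emph{jump} from $\beta$ to $\alpha$.

Steps are circuits. Jumps lie in $\cG(H)$. Indeed, a kernel vector below a jump in
the order $\sqsubseteq$ keeps both or neither of its two nonzero $t$-coordinates,
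and the equations then force it to be the jump or zero.

\medskip\noindent
\emph{Upper bound for $u$.} Let $x\in\cU(H^{(N)})$. For each $i\geq1$, at most one
layer has $p_i>0$ and $q_i>0$. Otherwise, putting $s_i$ in one such layer and
$-s_i$ in another would violate \eqref{eq:mid}. Likewise at most one layer has
$p_i<0$ and $q_i<0$.

In each layer, apply Lemma~\ref{lem:cut} to every nonzero pair $(p_i,q_i)$ or to
its negative. This writes the layer as a conformal sum of steps and vectors
$\pm f(\alpha)$. As the $t$-coordinates sum to zero, the two signs occur equally
often, and we pair them into jumps. We obtain a minimal sequence $S$ of steps and
jumps whose length is at least the type of $x$. By the previous paragraph, for
each $i\ge1$ at most one jump of $S$ arrives at a node $(i,a)$ with $0<a<c$, and
at most one leaves from such a node. We may assume that $S$ has length at least
$3$, so it does not contain both $s_i$ and $-s_i$.

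The coordinate $t_i$ shows that equally many jumps enter and leave block $i$. For
$i\ge1$, list their arrival levels as $a_1\le\dots\le a_k$ and their departure
levels as $b_1\le\dots\le b_k$. Each list consists of zeros, then at most one
intermediate value, then entries equal to $c$. Any two such lists of the same
length are comparable entry by entry. So the differences $b_l-a_l$ are all
nonnegative or all nonpositive.

The coordinate $p_i$ shows that the signed number of steps $s_i$ in $S$ is
$\sum_l(b_l-a_l)$. We can therefore identify the terms $\pm s_i$ of $S$ with the
unit arcs of the $k$ monotone paths from $(i,a_l)$ to $(i,b_l)$.

Now every term of $S$ is an arc $\beta\to\alpha$ with value $f(\alpha)-f(\beta)$,
and every node has equal indegree and outdegree. So there is a simple directed
cycle. Its terms sum to zero, so by minimality it is all of $S$. Hence the length
of $S$ is at most the number of nodes, and $u(H)\le m(c+1)+1$.

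\medskip\noindent
\emph{Lower bound for $u$.} Take the steps and jumps along the cycle
\[
(0,0)\to(1,0)\to(1,1)\to\dots\to(1,c)\to(2,0)\to\dots\to(m,c)\to(0,0).
\]
Its jumps involve only the levels $0$ and $c$, so they are circuits. By the
$t$-coordinates, a zero-sum subsequence contains all or none of the jumps. By the
$p$-coordinates, it then contains all or none of the steps, respectively. So the
sequence is minimal, and Lemma~\ref{lem:known}(b) gives $u(H)\ge m(c+1)+1$.

\medskip\noindent
\emph{Lower bound for $g$.} Define the jumps
\begin{align*}
P_i&=f(i,0)-f(i+1,0)&&(0\le i<m),\\
Q_0&=f(0,0)-f(1,c),\\
Q_i&=f(i,1)-f(i+1,c)&&(1\le i<m).
\end{align*}
Then $Q_0-P_0=-cs_1$, and $Q_i-P_i=s_i-cs_{i+1}$ for $i\ge1$. Therefore
\[
\sum_{i=0}^{m-1}c^i\,Q_i+\sum_{i=0}^{m-1}c^i\,(-P_i)+c^ms_m=0.
\]
Read this as a sequence in $\cG(H)$ with the indicated multiplicities. Suppose a
zero-sum subsequence has $\lambda_i$ copies of $Q_i$, $\mu_i$ copies of $-P_i$ and
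$\lambda_m$ copies of $s_m$. The coordinates $t_0,t_1,\dots$ successively give
$\lambda_i=\mu_i$ for $i<m$. The coordinate $p_i$ gives $\lambda_i=c\lambda_{i-1}$
for $1\le i\le m$. Since $\lambda_0\in\{0,1\}$, the subsequence is empty or
everything. So the sequence is minimal, and $g(H)>c^m$.

\subsection*{Part (c)}

The computation of $u$ in (b), with $m=1$, applies to $A=(1\ 1\ c)$. Omit the
coordinate $t_0$ and put $f(0,0)=0$, so that the jumps are the vectors
$\pm f(1,a)$. The coordinate $t_1$ shows that the node $(0,0)$ has equal indegree
and outdegree, and nothing else changes. Thus $u(A)=c+2$.

The proof of (a) gives $g(A)\ge2c$. By Lemma~\ref{lem:cut}, $\cG(A)$ consists, up
to sign, of the vectors $f(1,0)+as_1$ for $0\le a\le c$ and the vector $s_1$.
Their linear relations form the kernel of
\[
\begin{pmatrix}1&1&\cdots&1&0\\0&1&\cdots&c&1\end{pmatrix}.
\]
The largest $1$-norm in the Graver basis of this matrix is $2c$
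\cite[Section 6 of the arXiv version]{HN}. Hence $g(A)=2c$. \qed

\section{Proof of Proposition \ref{prop:question}}

Take the complete graph on the vertices $s,t,1,\dots,6$ and double the edge $st$.
Orient it acyclically so that the two parallel arcs $\alpha,\beta$ run from $t$ to
$s$. Let $A$ be the vertex--arc incidence matrix. It is pointed and totally
unimodular, and $L$ is the lattice of integer circulations. Every circulation is a
conformal sum of cycles, so $\cC(A)=\cU(A)=\cG(A)$.

Identify the following paths with their signed incidence vectors:
\[
P_1=(s,1,2,t),\quad P_2=(s,3,4,5,6,t),\quad
Q_1=(s,2,1,4,3,t),\quad Q_2=(s,6,5,t).
\]
Put
\[
a=P_1+P_2+e_\alpha+e_\beta,\qquad b=Q_1+Q_2+e_\alpha+e_\beta,\qquad
x=(a,b,-a-b).
\]

We claim that $x\in\cG(A^{(3)})$. Let $(a',b',-a'-b')\sqsubseteq x$ be an integer
kernel vector. The paths $P_1,P_2$ are internally disjoint, so flow conservation
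gives
\[
a'=\lambda_1P_1+\lambda_2P_2+\xi e_\alpha+\eta e_\beta,
\]
with all coefficients in $\{0,1\}$ and $\xi+\eta=\lambda_1+\lambda_2$. The vector
$b'$ has the same form, with coefficients $\mu_1,\mu_2$ on $Q_1,Q_2$. The sum
$a+b$ vanishes on the edges $12$, $34$ and $56$, so $a'+b'$ does too. This gives
$\lambda_1=\mu_1=\lambda_2=\mu_2$. Hence $(a',b')$ is $(0,0)$ or $(a,b)$, proving
the claim.

On the other hand, $y=(e_\alpha-e_\beta,\ e_\beta-e_\alpha,\ 0)$ is a kernel
vector with $x^+\pm y\ge0$. By \eqref{eq:mid}, $x\notin\cU(A^{(3)})$. For $N>3$,
append zero layers. \qed

\end{document}
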